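\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\mathbb{P}^\uparrow}
\newcommand{\Ef}{\mathbb{E}^\uparrow}
\newcommand{\uX}{\underline{X}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\def\QED{\hfill\vrule height 1.5ex width 1.4ex depth -.1ex \vskip20pt}

\begin{document}

\begin{center}
{\LARGE A coupling proof of the convergence of L\'evy\\[4pt]
processes conditioned to stay positive.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{0.2in}

\noindent {\it Abstract}: {\footnotesize Chaumont and Doney proved
that a L\'evy process conditioned to stay positive converges weakly
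as its starting point $x$ tends to 0. We give a simpler proof of
their theorem, in the same generality. A single conditioned path
contains, for every small $x$, a copy of the conditioned process
started at $x$, and these copies converge path by path. No
independence at the minimum and no estimate of the pre-minimum
process are needed.}\\

\noindent {\it Key words}: {\footnotesize L\'evy process conditioned
to stay positive, coupling, weak convergence, Feller property.}

\noindent {\it A.M.S. Classification}: {\footnotesize 60G51, 60G17.}

\section{Introduction}

Conditioning a real L\'evy process to stay positive leads to two
kinds of objects. From a starting point $x>0$ one obtains a Doob
transform $\pf_x$ of the process killed on becoming negative, see
Chaumont \cite{c1}. From 0 one obtains a law $\pf$, which Bertoin
\cite{b3} constructed as the limit of the post-minimum process over a
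long time interval. The convergence of $\pf_x$ to $\pf$ as
$x\downarrow0$ was first known in special cases (\cite{b1},
Chap.~VII, and \cite{c1}), and then for finite dimensional
distributions (Tanaka \cite{ta}). The general result on the Skorokhod
space is Theorem~2 of Chaumont and Doney \cite{cd}; see also
\cite{cd2}. Their proof has two stages. The first is a decomposition
of $\pf_x$ at the minimum into independent parts, deduced from
Millar's splitting theorem by a passage to the limit. The second
consists of two estimates, which show that the duration and the
height of the pre-minimum part are negligible. The later treatments
known to us, \cite{iv} and \cite{it}, follow the same scheme.

In Section 3 we replace this scheme by a coupling. Take one path with
law $\pf_1$, mark its starting point, and put a new mark each time it
falls more than $x$ below the previous one. After the last mark the
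path never falls by more than $x$. By the strong Markov property this
last piece is, up to a translation, an exact sample of $\pf_x$,
provided the mark lies at height at least $x$. As $x\downarrow0$ the
last mark tends to the time of the minimum, for deterministic
reasons. So the samples converge almost surely to the post-minimum
process, whose law is then identified by monotone convergence. The
argument does not use the excursion measure, the splitting theorem or
the Markov property of $\pf$. It is the same whether or not the
process drifts to $-\infty$, and whether or not 0 is regular
downwards.

The idea of realising a conditioned law by shifting a path at a
random time is due to Bolthausen \cite{bo}, for random walks. Reaching
the post-minimum process by a sum over stopping times is classical,
see Millar \cite{mi} and Greenwood and Pitman \cite{gp}. The
approximation by exponential killing and the law (\ref{min}) of the
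minimum come from \cite{c1} and \cite{cd}, and are proved again here.
We have not met the coupling of Proposition \ref{coupling} in the
literature.

\section{Notation and Preliminaries}

We work on the Skorokhod space $\D$ of c\`adl\`ag paths in
$\mathbb{R}\cup\{\delta\}$, where $\delta$ is an isolated absorbing
state. We agree that $\delta+a=\delta$ and that functions vanish at
$\delta$. The coordinate process is $X$, its lifetime is $\zeta$, and
$\F_t=\sigma(X_s,s\le t)$; stopping times refer to $(\F_{t+})$. The
shift $\theta_t\omega=\omega_{t+\cdot}$ has the elementary property
\begin{equation}\label{shift}
\theta_{t_n}\omega\to\theta_t\omega\ \mbox{ in }\D
\quad\mbox{if $t_n\to t$ and $\omega$ is continuous at $t$}
\end{equation}
(use a time change which is a translation outside a short initial
interval). Put
\[
\uX_t=\inf_{s\le t}X_s,\quad
g_t=\min\{s:\uX_s=\uX_t\}\quad(t<\zeta),\qquad
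U=\inf_{t<\zeta}X_t,
\]
and $\tau_a=\inf\{t<\zeta:X_t<a\}$, with $\inf\emptyset=\infty$. Let
$m$ be the first time at which $\uX$ equals $U$, and $m=\zeta$ if
there is none. When $m<\infty$, the post-minimum process is
\[
Y=\theta_mX-U .
\]

Let $\p_x$ be the law of a L\'evy process started at $x$, which is not
compound Poisson, and let $\p=\p_0$. We call 0 regular upwards
(downwards) if it is regular for $(0,\infty)$ (for $(-\infty,0)$). Let
$\ex$ be an independent exponential time with mean 1. For $q>0$, write
$\mu_q$ for the law of the post-minimum process of $(X,\p)$ killed at
$\ex/q$. Bertoin's law $\pf$ is by definition the limit, as
$t\to\infty$, of the law of the post-minimum process of $(X,\p)$ killed
at $t$ (\cite{b3}, Cor.~3.2). Hence
\begin{equation}\label{def}
\pf=\lim_{q\downarrow0}\mu_q\,,
\end{equation}
and this is all we shall assume about $\pf$. We also recall from
\cite{mi} (see also \cite{it}, Lemma 1) that the infimum of $(X,\p)$
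over a bounded interval is reached at a single time, as a value or a
left limit, and that
\begin{equation}\label{millar}
\mu_q(X_0=0)=1\mbox{ if 0 is regular upwards,}\qquad
\mu_q(X_0=0)=0\mbox{ otherwise.}
\end{equation}

Let $L$ be the local time of $X-\uX$ at 0. It is continuous if 0 is
regular downwards; otherwise $dL$ counts the zeros of $X-\uX$, time 0
included. For $q\ge0$ and $x\ge0$ set
\[
h_q(x)=\E_x\int_{[0,\tau_0)}e^{-qt}\,dL_t\,.
\]
Then $h:=h_0$ is the renewal function of the descending ladder heights
(\cite{b1}, Chap.~VI), as in \cite{cd}. It is finite, increasing and
continuous.\footnote{For the continuity, note that $h$ is the
distribution function of a measure on $[0,\infty)$. If 0 is regular
downwards, then $h(0)=0$ and (\ref{ren}) gives
$h(y)-h(y-a)\le h(a)$. Otherwise an atom at $x>0$ would require
$(X,\p)$ to jump exactly onto $-x$ with positive probability. This is
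impossible, as its potential measure has no atoms (\cite{b1},
Prop.~I.15).} So is each $h_q$, since $dh_q\le dh$, and $h_q\uparrow h$
as $q\downarrow0$.

At time $\tau_a$ the process is at its running infimum, so $L$ starts
afresh. Splitting the integral at that time gives, for $0\le a\le y$,
\begin{equation}\label{ren}
h_q(y)=h_q(y-a)+\E_y\big(e^{-q\tau_a}h_q(X_{\tau_a});\,
\tau_a<\tau_0\big).
\end{equation}
For $q>0$, splitting
$c_q:=\E_x\int_{[0,\infty)}e^{-qt}dL_t\in(0,\infty)$ at $\tau_0$ gives
in the same way $h_q(x)=c_q\,\p_x(\tau_0>\ex/q)$. Therefore
\begin{equation}\label{conv}
\E_x\big(e^{-qt}h_q(X_t);\,t<\tau_0\big)
=c_q\int_t^\infty qe^{-qu}\,\p_x(u<\tau_0)\,du\,.
\end{equation}
The left side is thus a convex function of $t$, bounded by $h_q(x)$.
By monotone convergence this remains true for $q=0$; that is, we
recover the excessivity of $h$, due to Silverstein \cite{s}.

For $q\ge0$ and $x>0$ we may now define the Doob transform $\p_x^q$
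(see \cite{cw}, Chap.~11). It is the strong Markov law on $\D$ such
that, for every stopping time $T$ and $\Lambda\in\F_{T+}$,
\begin{equation}\label{doob}
\p^q_x(\Lambda,\,T<\zeta)=\frac1{h_q(x)}\,
\E_x\big(e^{-qT}h_q(X_T);\,\Lambda,\,T<\tau_0\big).
\end{equation}
The process {\it conditioned to stay positive} has law
$\pf_x:=\p_x^0$, and we write $(p_t^\uparrow)$ for its semigroup. For
$q>0$, $\p_x^q$ is simply the law of $(X,\p_x)$ killed at $\ex/q$,
given $\tau_0>\ex/q$. None of these laws has a fixed discontinuity.
Indeed, (\ref{doob}) excludes a jump at a given $t<\zeta$, and the
function $t\mapsto\p_x^q(t<\zeta)$ is convex, hence continuous on
$(0,\infty)$.

\begin{lemma}\label{lem}
Let $q\ge0$ and $y>0$.
\begin{itemize}
\item[$1.$] For $0\le a\le y$,
\begin{equation}\label{min}
\p_y^q(U\ge a)=h_q(y-a)/h_q(y)\,.
\end{equation}
If $a<y$, then under $\p_y^q$, given $U\ge a$, the process $X-a$ has
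law $\p^q_{y-a}$.
\item[$2.$] Under $\p_y^q$, $U>0$ and $m<\infty$ a.s. For each $s>0$,
$X$ is a.s.\ continuous at $m+s$.
\end{itemize}
\end{lemma}

\noindent {\it Proof}: Since $\{U<a\}=\{\tau_a<\zeta\}$, formula
(\ref{min}) follows from (\ref{ren}) and from (\ref{doob}) at time
$\tau_a$. Next, $U\ge a$ means that $t<\tau_a$ and that $\theta_tX$
never goes below $a$. So for $0<a<y$ and $\Lambda\in\F_t$, the Markov
property and (\ref{min}) give
\begin{align*}
\p_y^q(X-a\in\Lambda,\,t<\zeta,\,U\ge a)
&=\frac1{h_q(y)}\,\E_y\big(e^{-qt}h_q(X_t-a);\,X-a\in\Lambda,\,
t<\tau_a\big)\\
&=\p_y^q(U\ge a)\,\p^q_{y-a}(\Lambda,\,t<\zeta)\,,
\end{align*}
which proves part 1.

Letting $a\downarrow0$ in (\ref{min}) shows that $U>0$ a.s. If
$m=\infty$, then $R_t:=\inf\{u\ge t:X_u<y\}$ is less than $\zeta$ for
every $t$. As $X_{R_t}\le y$, (\ref{doob}) gives
$\p_y^q(R_t<\zeta)\le\p_y(R_t<\tau_0)$. This tends to 0 as
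$t\to\infty$, because $\p_y$-a.s.\ either $\tau_0<\infty$ or
$X_t\to+\infty$ (\cite{b1}, Th.~VI.12). Finally, if $X$ is
discontinuous at $m+s$, then $r<\zeta$ and $m=g_r$ for any rational
$r\in(m,m+s)$. But $g_r$ is $\F_r$-measurable and there are no fixed
discontinuities. By the Markov property at $r$, $X$ is therefore a.s.\
continuous at $g_r+s$ on $\{r<\zeta,\,r<g_r+s\}$.\QED

\section{The conditioned process started near 0}

We begin with the coupling. Consider a positive path started at $y$,
and let $0<x<y$. Define the marks
\[
T_0=0,\qquad T_{k+1}=\inf\{t\ge T_k:X_t<X_{T_k}-x\}\,.
\]
Each mark lies at least $x$ below the previous one, so only finitely
many of these stopping times are finite. Let $T=T(x)$ be the last
finite one, and put
\[
Y^{(x)}=\theta_TX-X_T+x\,.
\]

\begin{proposition}\label{coupling}
Let $q\ge0$ and $y>0$. The following holds under $\p_y^q$.
\begin{itemize}
\item[$1.$] Given $X_T\ge x$, the process $Y^{(x)}$ has law $\p_x^q$.
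The probability of this event tends to $1$ as $x\downarrow0$.
\item[$2.$] For each $s>0$, $\theta_sY^{(x)}\to\theta_sY$ a.s.\ in
$\D$ as $x\downarrow0$. On the event $\{Y_0=0\}$ this is also true for
$s=0$.
\end{itemize}
\end{proposition}

\noindent {\it Proof}: On $\{T_k<\zeta\}$, we have $T=T_k$ exactly when
$\theta_{T_k}X$ never goes below $a=X_{T_k}-x$. The strong Markov
property at $T_k$ and Lemma \ref{lem}, applied with this $a$, give for
every Borel set $A$ of $\D$
\[
\p_y^q(Y^{(x)}\in A,\,T=T_k,\,X_T\ge x)
=\p_x^q(A)\,\p_y^q(T=T_k,\,X_T\ge x)\,.
\]
Summing over $k$ proves the first assertion. The second follows from
$X_T\ge U>0$.

Part 2 is deterministic. Each mark is at the running infimum, and
after $T$ the path stays in $[X_T-x,\infty)$. Hence
\[
U\le X_T=\uX_T\le U+x\,.
\]
If $T=T_k$ with $k\ge1$, then $\uX_t\ge X_{T_{k-1}}-x>U$ for all
$t<T$. So in every case $T\le m$. On the other hand, if $t<m$ then
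$\uX_t>U+x$ for small $x$, and this forces $T>t$. Thus
\[
T\to m\quad\mbox{and}\quad X_T-x\to U\qquad\mbox{as }x\downarrow0\,.
\]
By (\ref{shift}), $\theta_sY^{(x)}\to\theta_sY$ whenever $X$ is
continuous at $m+s$. For $s>0$ this is a.s.\ the case, by Lemma
\ref{lem}. Suppose now that $s=0$ and $X_m=U$. If $T=m$ for all small
$x$, the convergence is clear. If not, then $T<m$ along a sequence,
so $X_{m-}=\lim X_T=U=X_m$ and $X$ is continuous at $m$.\QED

Consequently, for every bounded continuous $F$ on $\D$,
\begin{equation}\label{lim}
\lim_{x\downarrow0}\E_x^q\big(F(\theta_sX)\big)
=\E_y^q\big(F(\theta_sY)\big)
\end{equation}
for all $s>0$, and also for $s=0$ if $Y_0=0$ a.s. The limit therefore
exists, and it only remains to recognise it. This is where the laws
with $q>0$ are used.

\begin{proposition}\label{ident}
For every $y>0$, the law of $Y$ under $\pf_y$ is $\pf$. Moreover
$\pf(X_0=0)$ equals $1$ if $0$ is regular upwards, and $0$ otherwise.
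\end{proposition}

\noindent {\it Proof}: The left side of (\ref{lim}) does not involve
$y$. By right continuity of paths, the law of $Y$ under $\p_y^q$ does
not depend on $y$ either. For $q>0$ this law is $\mu_q$, because $Y$ is
unchanged when $X$ is translated, and the conditioning event
$\{\tau_0>\ex/q\}$ has $\p_y$-probability tending to 1 as
$y\to\infty$. For $q=0$ we call it $\mu_0$.

Fix $s>0$ and $\Lambda\in\F_s$. Let $S_1<S_2<\cdots$ be the times $t$
at which $t-g_t=s$. They are stopping times, at least $s$ apart. The
event $\{m+s<\zeta\}$ is the disjoint union of the events
$\{S_j<\zeta,\,U=\uX_{S_j}\}$. On the $j$-th of these, $m=S_j-s$, so
$\{Y\in\Lambda\}$ coincides there with
$\Lambda_j:=\{\theta_{S_j-s}X-\uX_{S_j}\in\Lambda\}\in\F_{S_j+}$.
Under $\p_1^q$, the strong Markov property at $S_j$, (\ref{min}) and
(\ref{doob}) now give, for all $q\ge0$,
\[
h_q(1)\,\mu_q(\Lambda,\,s<\zeta)=\sum_j
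\E_1\big(e^{-qS_j}h_q(X_{S_j}-\uX_{S_j});\,\Lambda_j,\,
S_j<\tau_0\big).
\]
By monotone convergence,
\begin{equation}\label{mon}
h_q(1)\,\mu_q(\Lambda,\,s<\zeta)\ \uparrow\
h(1)\,\mu_0(\Lambda,\,s<\zeta)\qquad\mbox{as }q\downarrow0\,.
\end{equation}
So the finite dimensional distributions of $\mu_q$ at positive times
converge to those of $\mu_0$, and $\mu_0=\pf$ by (\ref{def}). Lastly,
take $\Lambda=\{X_0=0\}$ in (\ref{mon}) and let $s\downarrow0$. Both
limits are increasing, so they commute, and
$\mu_q(X_0=0)\to\pf(X_0=0)$. We conclude with (\ref{millar}).\QED

We come to the theorem of Chaumont and Doney. For $t>0$ we put
$p_t^\uparrow f(0)=\Ef(f(X_t))$, and $C_0$ denotes the space of
continuous functions on $[0,\infty)$ which vanish at infinity.

\begin{theorem}\label{main}
If $0$ is regular upwards, then $\pf_x$ converges weakly on $\D$ to
$\pf$ as $x\downarrow0$, and $(p_t^\uparrow)$ is a Feller semigroup on
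$[0,\infty)$.

If $0$ is not regular upwards, then for every $\varepsilon>0$ the law
of $\theta_\varepsilon X$ under $\pf_x$ converges weakly, as
$x\downarrow0$, to its law under $\pf$. The Feller property then holds
on $(0,\infty)$: if $f$ is bounded and continuous on $(0,\infty)$ and
vanishes at infinity, the same is true of $p_t^\uparrow f$, and
$p_t^\uparrow f\to f$ on $(0,\infty)$ as $t\downarrow0$. But the
semigroup has no Feller extension to $[0,\infty)$.
\end{theorem}

\noindent {\it Proof}: Both convergence statements are (\ref{lim}) with
$q=0$, combined with Proposition \ref{ident}.

We turn to the Feller property. By Lemma \ref{lem}, for $0<x<y$ the
laws of $X-X_0$ under $\pf_x$ and $\pf_y$ are at total variation
distance at most $1-h(x)/h(y)$. Since $h$ is continuous,
$p_t^\uparrow f$ is continuous on $(0,\infty)$ for every bounded
continuous $f$. It vanishes at infinity if $f$ does, because
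(\ref{doob}) gives $\pf_x(X_t\le b)\le\p(X_t\le b-x)$ for $x\ge b$.
Right continuity of paths gives $p_t^\uparrow f(x)\to f(x)$ as
$t\downarrow0$, for $x>0$.

Now let $f\in C_0$. As $\omega\mapsto\omega_0$ is continuous on $\D$,
(\ref{lim}) with $s=t>0$ shows that
$p_t^\uparrow f(x)\to p_t^\uparrow f(0)$ as $x\downarrow0$. Thus
$p_t^\uparrow$ maps $C_0$ into itself, the semigroup identity extends
to $x=0$ by continuity, and no other extension to 0 can be Feller. The
one remaining condition (see \cite{ry}, Prop.~III.2.4) is that
\[
\lim_{t\downarrow0}p_t^\uparrow f(0)=\Ef(f(X_0))
\]
should equal $f(0)$ for all $f\in C_0$. This means $\pf(X_0=0)=1$,
which by Proposition \ref{ident} holds exactly when 0 is regular
upwards.\QED

\begin{rem}
When $0$ is not regular upwards the shift cannot be removed, since
$X_0=x$ under $\pf_x$ while $\pf(X_0=0)=0$. Nor can one ask, in the
Feller property on $(0,\infty)$, that $p_t^\uparrow f$ vanish at $0+$:
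for $f\in C_0$ its limit there is $\Ef(f(X_t))$.
\end{rem}

\end{document}
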